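# Throughput-Optimal Signal Control for Dynamic Traffic Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether responsive traffic signals can secure the full capacity of a network when drivers choose quickest routes over time. Smith's local policy P0 was designed to cope with route choice, but its known guarantees concern static, quasi-dynamic and day-to-day models. We answer the question for dynamic equilibria in Vickrey's queueing model, on arbitrary networks with arbitrarily many commodities. Our main result is that P0, combined with an entrance rule that only counts vehicles, keeps all delays bounded in *every* equilibrium, for every time-varying demand with bounded bursts and load below one. The proof has three ingredients:

1. A variational inequality in which the signals act as an additional player yields existence of equilibria.
2. An entropy balance limits the total fluctuation of the queues under P0.
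3. A congested network whose queues barely fluctuate operates at nearly full capacity.

For constant demand below capacity we also obtain the dynamic version of Smith's theorem: P0 alone always admits an equilibrium with bounded queues.

## 1 Introduction

A control policy is *throughput-optimal* if it keeps queues bounded for every demand strictly below the capacity of the network, without being told the demand. For road networks this requirement is complicated by several effects:

- The controller allocates green time, but the drivers choose the routes. Policies that work well for fixed routes can lose capacity once drivers react to them [17, 20].
- Drivers care about the queues they will meet later, so present flows depend on future signal settings.
- Commodities share first-in-first-out (FIFO) queues. Even without route choice, FIFO packet networks can be unstable under time-varying demands below capacity [1].

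Smith [18] proposed the policy P0 to address the first effect. It gives the available green time to the stages with the largest sum of saturation flow times delay. In steady state, P0 is consistent with a Wardrop equilibrium whenever the demand is feasible. The corresponding question for the standard model of within-day route choice is the following.

> Does P0, or any policy that does not know the demand, achieve the full network capacity when traffic is in dynamic equilibrium?

We are not aware of an earlier positive answer for general networks, even with one commodity.

### 1.1 Our Contribution

We use point queues and positive minimum green times. There are two natural ways to measure delay over time: the waiting time of the vehicle at the stop line, and the queue length divided by the service rate. Results 1–3 hold for both.

1. Dynamic equilibria consistent with P0 exist on an infinite time horizon, also when admissions depend on the state of the network (Theorem 4.1).
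2. Under a simple entrance rule, every equilibrium delivers a batch of volume $v$ within $O((1+v)^{7/8})$ of the best time achievable by centrally choosing routes and signals (Theorem 5.1). Repeating the rule gives a throughput-optimal policy, with delays polynomial in $1/(1-\rho)$ at load $\rho$ (Theorem 5.2). The entrance rule needs no information about the network or future demand.
3. For constant demand below capacity, P0 without entrance control has an equilibrium with bounded queues. A sufficiently large cap on the number of vehicles selects exactly the bounded equilibria and is never reached (Theorem 5.7).
4. With a common source, stop-line delays and junctions that share green time among the edges entering a node, every equilibrium is bounded without entrance control (Theorem 5.8).

### 1.2 Related Work

**Signal Control with Route Choice.** Beyond steady states, P0 has been analysed under day-to-day adjustment by Smith, Liu and Mounce [19], and in quasi-dynamic networks by Smith et al. [20]. With spatial queues it can fail to maximise capacity [21], so our restriction to point queues matters.

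**Signal Control with Prescribed Routing.** Varaiya's max-pressure policy [22] and the proportional allocation of Nilsson and Como [14] are throughput-optimal for given turning ratios. Bramson, D'Auria and Walton [4] prove this for proportional scheduling in FIFO networks with fixed routes. Their scheduler corresponds to our second version of P0. The use of entropy for FIFO networks is due to Bramson [3], and it was applied to closed networks in [2]. The logarithmic potential in our Lemma 5.5 comes from Massoulié [13] and [4]. Limiting the number of vehicles in a network is the idea of perimeter control [7], and serving requests in rounds is a standard device of online scheduling [16].

**Dynamic Equilibria.** The variational inequality approach goes back to Friesz et al. [8]. Our existence proof follows the weak-strong continuity method of Cominetti, Correa and Larré [5], in the walk-based form of Graf, Harks and Palkar [9].

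The closest results on long-run behaviour assume one commodity, constant inflow and fixed capacities. In that setting Cominetti, Correa and Olver [6] prove that queues are bounded, building on the description of equilibria by Koch and Skutella [11]. Theorem 5.8 extends their potential argument to signals. Graf, Ritter and Vargas Koch [10] treat constant tolls. They also bound the total change of the queues and then average over time, as we do.

## 2 The Model

### 2.1 The Signalised Vickrey Network

A *network* consists of a finite directed graph $G=(V,E)$, transit times $\tau_e>0$, a non-empty compact convex set $S\subseteq[m,M]^E$ of service rate vectors with $m>0$, and a finite set $I$ of commodities. Commodity $i$ has a finite non-empty set $\mathcal P_i$ of walks from its source to its sink, each with at least one edge. We write $\mathcal P$ for the disjoint union of these sets.

A *control* is a measurable function $\mu:\mathbb R_{\ge0}\to S$, extended to negative times by a fixed element of $S$. In the main example, each junction divides its time among finitely many stages, subject to minimum green shares. The rate $\mu_e$ is then the saturation flow of $e$ times its green share, and $S$ is a product of one polytope per junction.

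### 2.2 The Capacity of a Network

We write $|\cdot|$ for the $\ell^1$-norm of a vector and for the length of an interval. A *static routing* of $d\in\mathbb R^I_{\ge0}$ distributes each $d_i$ over $\mathcal P_i$. We identify it with its vector $x$ of edge volumes, counted with multiplicity. The *load* of $d$ is
$$\lambda(d)=\min\{\lambda\ge0 : x\le\lambda\nu\text{ for some static routing }x\text{ of }d\text{ and some }\nu\in S\}.$$
The load is monotone, subadditive and positively homogeneous. It is bounded above and below by positive multiples of $|d|$.

For $b\in\mathbb R^E$ put $\Phi(b)=\max_{\nu\in S}\langle b,\nu\rangle$, and let $b(P)$ be the $b$-length of a walk $P$. Evaluating $\langle b,x\rangle$ at an optimal static routing gives
$$\sum_i d_i\min_{P\in\mathcal P_i}b(P)\le\lambda(d)\,\Phi(b)\qquad\text{for all }b\ge0.\tag{1}$$

A *demand* is a non-decreasing function $A:\mathbb R_{\ge0}\to\mathbb R^I_{\ge0}$ with $A(0)=0$. It is *$(\rho,\beta)$-bounded* if
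$$\lambda(A(t)-A(s))\le\rho(t-s)+\beta\qquad\text{for all }s\le t.$$
The mix of commodities may change arbitrarily over time.

## 3 Dynamic Equilibria with Responsive Signals

### 3.1 Walk-Based Flows over Time

Cumulative flows are non-decreasing Lipschitz functions on $\mathbb R$ that vanish up to time $0$. The corresponding lower-case letters denote their derivatives. We use the calculus rules of Lemma A.1 throughout.

For $P=(e_1,\dots,e_k)$, let $H_P=F_{P,0}$ be the cumulative inflow into $P$, and let $F_{P,j}$ be the cumulative flow of $P$ that has left $e_j$. The inflow $F_e^+$ and outflow $F_e^-$ of an edge are the sums of $F_{P,j-1}$ and of $F_{P,j}$, respectively, over all $(P,j)$ with $e_j=e$.

Queues form at the heads of the edges and are served at rate $\mu_e$:
$$q_e(t):=F_e^+(t-\tau_e)-F_e^-(t)\ge0,\qquad f_e^-\le\mu_e\text{ a.e., with equality a.e. on }\{q_e>0\}.\tag{2}$$
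A particle entering $e$ at time $\theta$ leaves at the first time $T_e(\theta)\ge\theta+\tau_e$ at which $F_e^-$ reaches $F_e^+(\theta)$. Equivalently,
$$\int_{\theta+\tau_e}^{T_e(\theta)}\mu_e(s)\,ds=q_e(\theta+\tau_e).\tag{3}$$
Thus $T_e:\mathbb R\to\mathbb R$ is non-decreasing, Lipschitz and onto. The FIFO condition is
$$F_{P,j}\circ T_{e_j}=F_{P,j-1}.\tag{4}$$
A *flow* is a control together with functions $F_{P,j}$ satisfying (2) and (4).

We write $\omega_e(\theta)=T_e(\theta)-\theta-\tau_e$ for the waiting time and put $\sigma_e(t)=\max\{\theta:T_e(\theta)=t\}$. Further, let
$$T_{P,j}=T_{e_j}\circ\dots\circ T_{e_1},\qquad T_P=T_{P,k},\qquad \ell_i=\min_{P\in\mathcal P_i}T_P,$$
where $T_{P,0}$ is the identity. The volumes of commodity $i$ admitted and delivered by time $t$ are $U_i(t)$ and $Z_i(t)$, and their sums over $i$ are $U(t)$ and $Z(t)$. The volume inside the network is
$$N=U-Z=\sum_e(F_e^+-F_e^-).$$

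The load limits the throughput of every flow. For $s\le t$, the walk volumes $(F_{P,k}(t)-H_P(s))_+$ leave all edges of their walks during $[s,t]$. Since $\int_s^t\mu\in(t-s)S$, we get
$$\lambda\big(((Z_i(t)-U_i(s))_+)_{i\in I}\big)\le t-s.\tag{5}$$
Hence a volume $d$ cannot be delivered in less than $\lambda(d)$ time. Moreover, if some flow serves a demand $A$ with $U_i\le A_i$ and with $A_i-Z_i$ bounded, then $A$ is $(1,\beta)$-bounded for some $\beta$.

### 3.2 P0-Equilibria

The signals use one of two delay measurements:

- **(D)** the stop-line delay $a_e(t)=\omega_e(\sigma_e(t))=t-\tau_e-\sigma_e(t)$;
- **(Q)** the queue-based estimate $a_e(t)=q_e(t)/\mu_e(t)$.

Neither uses information from after time $t$, and both vanish when $q_e(t)=0$.

**Definition 3.1.** A flow is a *P0-equilibrium* if for almost all $t,\theta\ge0$ and all $i\in I$, $P\in\mathcal P_i$,
$$\langle a(t),\mu(t)\rangle=\Phi(a(t)),\tag{P0}$$
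$$h_P(\theta)>0\implies T_P(\theta)=\ell_i(\theta).\tag{EQ}$$

If $S$ is a product over junctions, then (P0) splits into one local condition per junction. In version (Q), (P0) is the first-order condition of a concave program. It says that $\mu(t)$ maximises $\sum_eq_e(t)\log\nu_e$ over $\nu\in S$. Statements below apply to both versions unless one is specified.

An *admission rule* prescribes $U_i(t)=\Gamma_i(t,Z(t))$ for $t\ge0$. Here each $\Gamma_i$ is Lipschitz, non-decreasing in both arguments, and satisfies $\Gamma_i(0,0)=0$. Uncontrolled admission is the case in which $\Gamma_i$ depends only on $t$.

## 4 Existence of P0-Equilibria

**Theorem 4.1.** *For every network and every admission rule there is a P0-equilibrium.*

We use the following form of a theorem of Lions [12, Chapitre 2, Théorème 8.1]. It is stated in [9] for $L^2([a,b])^d$, to which our space is isometric.

**Theorem 4.2.** *Let $C$ be a non-empty, closed, bounded and convex subset of a separable Hilbert space $\mathcal H$. Let $\mathcal A:C\to\mathcal H$ be sequentially continuous from the weak topology to the norm topology. Then some $\zeta^*\in C$ satisfies $\langle\mathcal A(\zeta^*),\zeta-\zeta^*\rangle\ge0$ for all $\zeta\in C$.*

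Let $\Sigma_i$ be the probability simplex on $\mathcal P_i$. Consider the compact convex set
$$\mathcal K=\prod_i\Sigma_i\times\{(\nu,\xi):\nu\in S,\ \log m\le\xi_e\le\log\nu_e\text{ for all }e\}.$$
Let $C$ consist of the $\mathcal K$-valued functions $(r,\mu,\xi)$ in the vector-valued space $L^2(\mathbb R_{\ge0},\exp(-s)\,ds)$. We index route choices by admitted volume, which makes $C$ independent of the admission rule:
$$H_P(t)=\int_0^{\Gamma_i(t,Z(t))}r_P(s)\,ds\qquad(P\in\mathcal P_i).\tag{6}$$

**Lemma 4.3.** *Each element of $C$ determines a unique flow with control $\mu$ that satisfies (6). Weak convergence in $C$ implies locally uniform convergence of all $F_{P,j}$, $q_e$ and $T_e$.*

*Proof.* The unique solution of (2) is given by the usual reflection formula
$$F_e^-(t)=\min_{0\le s\le t}\Big\{F_e^+(s-\tau_e)+\int_s^t\mu_e\Big\}.$$
Given $t\geq0$, choose $\theta\in[-\tau_e,t-\tau_e]$ with $F_e^+(\theta)=F_e^-(t)$. For $e_j=e$, condition (4) is equivalent to $F_{P,j}(t)=F_{P,j-1}(\theta)$. The choice of $\theta$ is irrelevant because all summands of $F_e^+$ are non-decreasing. The functions defined in this way are non-decreasing and sum to $F_e^-$, so they are Lipschitz.

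These two formulas, followed by (6), extend the flow uniquely from any time $t$ to $t+\min_e\tau_e$. Induction gives existence and uniqueness, with Lipschitz constants that are uniform over $C$.

Weak convergence implies locally uniform convergence of the integrals of $r$ and $\mu$. We apply the same induction. The reflection formula and (6) clearly preserve convergence. In the remaining step, every accumulation point $\theta$ of the chosen times $\theta_n$ satisfies $F_e^+(\theta)=F_e^-(t)$ for the limit flow. Hence $F^n_{P,j}(t)\to F_{P,j}(t)$, and the common Lipschitz bound makes this convergence locally uniform. The claim for $T_e$ follows from (3) and $\mu_e\ge m$. ∎

*Proof of Theorem 4.1.* Let $\vartheta_i(s)=\inf\{t\ge0:U_i(t)>s\}\in[0,\infty]$. For $P\in\mathcal P_i$, define the $r_P$-component of $\mathcal A$ as
$$s\mapsto\arctan T_P(\vartheta_i(s)),$$
with value $\pi/2$ if $\vartheta_i(s)=\infty$. Define the $(\mu,\xi)$-component as $(-a,0)$ in version (D) and as $(0,-q)$ in version (Q).

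Generalised inverses of convergent monotone functions converge outside the countably many values that the limit takes more than once. By Lemma 4.3, all components of $\mathcal A$ therefore converge almost everywhere along a weakly convergent sequence. They grow at most linearly, uniformly over $C$. Dominated convergence gives convergence in norm, so Theorem 4.2 provides a solution $\zeta^*$.

For almost every $s$, the point $\zeta^*(s)$ minimises $\langle\mathcal A(\zeta^*)(s),\cdot\rangle$ over $\mathcal K$. Otherwise, some point of a countable dense subset of $\mathcal K$ would be strictly better on a set of positive measure. Substituting it there would violate the variational inequality.

In version (D), this gives (P0) directly. In version (Q), it gives
$$\sum_eq_e\log\mu_e\ge\langle q,\xi\rangle=\max_{\nu\in S}\sum_eq_e\log\nu_e,$$
which is again (P0).

Finally, $h_P=r_P(U_i)u_i$. For almost every $\theta$ with $u_i(\theta)>0$, the value $s=U_i(\theta)$ avoids the exceptional null set and satisfies $\vartheta_i(s)=\theta$. This proves (EQ). ∎

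## 5 Throughput Optimality

Suppose that a volume $d\ne0$ waits outside an empty network. The *batch rule* is the admission rule
$$U(t)=\min\{|d|,\ Z(t)+\min\{t,W\}\},\qquad U_i=\frac{d_i}{|d|}U,\qquad W=(1+|d|)^{1/8}.$$
It raises the volume in the network to $W$ and then replaces departing vehicles, always admitting the commodities in the same proportions.

**Theorem 5.1.** *There is a constant $c$, depending only on the network, such that every P0-equilibrium for the batch rule delivers $d$ by time*
$$\lambda(d)+c(1+|d|)^{7/8}.$$

The *round policy* serves a demand $A$ as follows. Set $t_0=0$ and $t_1=1$. At time $t_k$, $k\ge1$, start the batch rule for $A(t_k)-A(t_{k-1})$. Let $t_{k+1}$ be the first time, not before $t_k+1$, at which this possibly empty batch has been delivered.

**Theorem 5.2.** *Under the round policy, every demand has a P0-equilibrium. If the demand is $(\rho,\beta)$-bounded with $\rho<1$, then in every such equilibrium the time from request to delivery is at most*
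$$c\left(\frac{\beta}{1-\rho}+\frac1{(1-\rho)^8}\right),$$
*where $c$ depends only on the network.*

By (5), neither the leading term in Theorem 5.1 nor the threshold in Theorem 5.2 can be improved, even by a planner who dictates all routes.

The proofs proceed in two steps. We first bound the fluctuation of the queues by an entropy difference at the boundary of the network. We then show that a large volume in the network, together with small fluctuation, forces nearly maximal throughput.

From now on, $\bar u$ is an upper bound on the total admission rate $u$. All flow rates are then at most $\Lambda=\bar u+|E|M$. The letter $c$ denotes positive constants that depend only on the network and $\bar u$ and may change between occurrences. We put $\varphi(v)=v\log v$ and interpret a zero rate times a logarithm as zero. Finally, let $y=\omega$ in version (D) and $y=q$ in version (Q). The *fluctuation* on an interval $J$ is
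$$\Delta(J)=\sum_e\int_J(y_e')^2.$$

**Lemma 5.3.** *Every flow satisfies the following.*

(a) *Almost everywhere, $0\le T_e'\le\Lambda/m$ and $f_e^+\log T_e'=\mu_e(T_e)\,\varphi(T_e')$. In particular, $|f_e^+\log T_e'|\le c$.*

(b) *Both $T_e(t)-t$ and $T_{P,j}(t)-t$ are at most $c(1+N(t))$.*

(c) *$|y(t)|\le cN(t)$ and $N(t)\le c(1+|y(t)|)$.*

*Proof.* On $\{\omega_e=0\}$ we have $T_e'=1$ almost everywhere. On $\{\omega_e>0\}$, differentiating (3) gives $\mu_e(T_e)T_e'=f_e^+$. This proves (a).

The volume $F_e^+(t)-F_e^-(t)$ exceeds each of $q_e(t)$ and $q_e(t+\tau_e)$ by an amount in $[0,\Lambda\tau_e]$. Also, $m\omega_e(t)\le q_e(t+\tau_e)\le M\omega_e(t)$ by (3). This gives (c), and (b) for one edge. Since $N$ is $\Lambda$-Lipschitz, induction along $P$ completes (b). ∎

### 5.1 An Entropy Balance

We estimate the quantity
$$\Pi(t)=\sum_e\int_0^tf_e^+\log T_e'$$
from above using the behaviour of the drivers, and from below using that of the signals.

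**Lemma 5.4.** *If a flow satisfies (EQ) and $U_i=p_iU$ for a fixed probability vector $p$, then*
$$\Pi(t)\le\int_0^t\big(\varphi(u)-\varphi(z)\big)+c(1+N(t)).$$

*Proof.* By (4), $h_P=f_{P,j}(T_{P,j})\,T_{P,j}'$. Hence all $T_{P,j}'$ are positive almost everywhere on $\{h_P>0\}$. On that set, (EQ) and the chain rule give
$$\ell_i'=T_P'=\prod_jT_{e_j}'(T_{P,j-1}).$$
Taking logarithms and summing, we obtain almost everywhere
$$\sum_Ph_P\sum_j\log T_{e_j}'(T_{P,j-1})=\sum_iu_i\log\ell_i'.\tag{7}$$

Integrate (7) over $[0,t]$. By substitution, the left side becomes
$$\sum_{P,j}\int_0^{T_{P,j-1}(t)}f_{P,j-1}\log T_{e_j}'.$$
The integrands are bounded by Lemma 5.3(a). By Lemma 5.3(b), this sum differs from $\Pi(t)$ by at most $c(1+N(t))$.

For the right side, (4) gives $F_{P,k}(s)=\int h_P\mathbf 1[T_P\le s]$. With (EQ) this yields $Z_i(s)=\int u_i\mathbf 1[\ell_i\le s]$. Since $Z_i$ is continuous, no level set of $\ell_i$ carries inflow. Therefore
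$$Z_i\circ\ell_i=U_i.\tag{8}$$
Thus $u_i=z_i(\ell_i)\ell_i'$, and
$$\int_0^tu_i\log\ell_i'=\int_0^t\varphi(u_i)-\int_0^{\ell_i(t)}\varphi(z_i).$$
Replacing the upper limit $\ell_i(t)$ by $t$ again costs at most $c(1+N(t))$.

Commodities with $p_i=0$ carry no flow and can be omitted. For the others, the log-sum inequality gives $\sum_iz_i\log(z_i/p_i)\ge\varphi(z)$. Hence
$$\sum_i\big(\varphi(u_i)-\varphi(z_i)\big)\le\varphi(u)-\varphi(z)+\sum_i(u_i-z_i)\log p_i.$$
The last sum integrates to $\sum_i(U_i(t)-Z_i(t))\log p_i\le0$. ∎

**Lemma 5.5.** *If a flow satisfies (P0), then $\Pi(t)\ge\Delta([0,t])/c-c(1+N(t))$.*

*Proof.* **Version (Q).** Put $g_e(s)=f_e^+(s-\tau_e)$, so that $q_e'=g_e-f_e^-$. From $F_e^-\circ T_e=F_e^+$ we get
$$f_e^+\log T_e'=\varphi(f_e^+)-\varphi(f_e^-(T_e))T_e'.$$
Substitution and Lemma 5.3(b) yield
$$\Pi(t)\ge\sum_e\int_0^t\big(\varphi(g_e)-\varphi(f_e^-)\big)-c(1+N(t)).$$
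Almost everywhere,
$$\varphi(g_e)-\varphi(f_e^-)\ge(1+\log\mu_e)\,q_e'+\frac{(q_e')^2}{2\Lambda}.$$
Indeed, both sides vanish on $\{q_e=0\}$. On $\{q_e>0\}$ we use $f_e^-=\mu_e$ and the bound $\varphi''\ge1/\Lambda$ on $(0,\Lambda]$.

Let $\Psi(q)=\max_{\nu\in S}\sum_eq_e(1+\log\nu_e)$. By (P0) and Lemma A.2,
$$\sum_e(1+\log\mu_e)q_e'=(\Psi\circ q)'.$$
The claim follows because $q(0)=0$ and $|\Psi(q(t))|\le cN(t)$.

**Version (D).** Here $a_e$ need not be continuous. For almost every $\theta$ with $T_e'(\theta)>0$, we have $\sigma_e'(T_e(\theta))=1/T_e'(\theta)$. Also $\sigma_e(0)=-\tau_e$, and $T_e'=1$ on $(-\infty,0)$. Substitution therefore gives
$$\int_0^s\mu_ea_e'=\int_{-\tau_e}^{\sigma_e(s)}\mathbf 1[T_e'>0]\,\mu_e(T_e)(T_e'-1),\tag{9}$$
$$k_e(s):=\sigma_e(s)-\sigma_e(0)-\int_0^s\sigma_e'=\int_{-\tau_e}^{\sigma_e(s)}\mathbf 1[T_e'=0].\tag{10}$$

**Claim 1.** *For all $s\geq0$ we have $\int_0^s\langle\mu,a'\rangle\ge m\sum_ek_e(s)$.*

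*Proof of the claim.* Both $k_e$ and $\sigma_e-k_e$ are non-decreasing, and $k_e'=0$ almost everywhere. For $s_1<s_2$ it follows that
$$a_e(s_2)\le a_e(s_1)+(s_2-s_1)-\big(k_e(s_2)-k_e(s_1)\big).$$
Put $R(s)=\Phi(a(s))+m\sum_ek_e(s)$. Since $S\subseteq[m,M]^E$, the last inequality shows that $R(s)-|E|Ms$ is non-increasing. Hence $R(s)-R(0)\le\int_0^sR'$. By (P0) and Lemma A.2, $R'=\langle\mu,a'\rangle$ almost everywhere. Finally, $R(0)=0$ and $\Phi(a(s))\ge0$. ∎

Let $t^*=\max_eT_e(t)$, so that $t\le\sigma_e(t^*)\le t+c(1+N(t))$ for all $e$. On $[0,\Lambda/m]$ we have
$$\varphi(v)\ge v-1+\frac{m}{2\Lambda}(v-1)^2.$$
Apply this inequality where $T_e'>0$, and use $\varphi(0)=0$ elsewhere. Lemma 5.3(a), equation (9) and Claim 1 give
$$\sum_e\int_0^{\sigma_e(t^*)}f_e^+\log T_e'\ \ge\ m\sum_ek_e(t^*)+\frac{m^2}{2\Lambda}\sum_e\int_0^{\sigma_e(t^*)}\mathbf 1[T_e'>0]\,(\omega_e')^2.$$
Where $T_e'=0$ we have $(\omega_e')^2=1$. By (10), the right side is thus at least $\frac{m^2}{2\Lambda}\Delta([0,t])$. The left side is at most $\Pi(t)+c(1+N(t))$. ∎

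The two lemmas show that every P0-equilibrium with $U_i=p_iU$ satisfies
$$\frac1c\,\Delta([0,t])\le\int_0^t\big(\varphi(u)-\varphi(z)\big)+c(1+N(t)).\tag{11}$$
The constants do not depend on $p$. The integrand vanishes whenever the entrance merely replaces departing vehicles.

### 5.2 Congested Networks with Small Fluctuation

For $J=[t,\bar t]$, write $\mathbf U(J)=(U_i(\bar t)-U_i(t))_{i\in I}$.

**Lemma 5.6.** *There is a constant $\kappa\ge1$, depending only on the network and $\bar u$, with the following property. Consider a P0-equilibrium, a number $\eta\in(0,1)$ and a time $t$ with $n:=N(t)\ge1/\eta$. If $J=[t,t+n/\eta]$ satisfies $\Delta(J)\le\eta^5n$, then*
$$\lambda(\mathbf U(J))\ge(1-\kappa\eta)|J|.$$

*Proof.* By enlarging $\kappa$, we may assume that $\eta$ is below any given positive constant. Put $\bar t=t+n/\eta$. The Cauchy–Schwarz inequality gives
$$|y_e(s)-y_e(t)|\le\eta^2n\qquad(s\in J).\tag{12}$$
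By Lemma 5.3(c), we have $N\le cn$ on $J$ and, for small $\eta$, also $|y(t)|\ge n/c$. By Lemma 5.3(b), there is a constant $c_0$ such that any edge or walk entered during $J$ is left within time $c_0n$. We assume $3c_0\eta<1$.

**Claim 2.** *There is a vector $b\ge0$ with $|b|\ge n/c$ such that, for all $e$,*
$$|\omega_e-b_e|\le c\eta n\ \text{ on }[t,\bar t-c_0n],\qquad |a_e-b_e|\le c\eta n\ \text{ a.e. on }[t+c_0n,\bar t].$$

*Proof of the claim.* In version (D), take $b=\omega(t)$. For $s\in[t+c_0n,\bar t]$ we have $\sigma_e(s)\in J$, so both bounds follow from (12).

In version (Q), let $\nu$ maximise $\sum_eq_e(t)\log\nu_e$ over $S$, and take $b_e=q_e(t)/\nu_e$. For almost every $s\in J$, the optimality conditions for $\nu$ and for $\mu=\mu(s)$ give
$$\sum_eq_e(t)\frac{\mu_e-\nu_e}{\nu_e}\le0,\qquad\sum_eq_e(s)\frac{\nu_e-\mu_e}{\mu_e}\le0.$$
Adding them and using (12), we obtain
$$\sum_eq_e(t)\frac{(\mu_e-\nu_e)^2}{\mu_e\nu_e}\le\sum_e\big(q_e(s)-q_e(t)\big)\frac{\mu_e-\nu_e}{\mu_e}\le c\eta^2n.$$
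Since $q_e(t)\le n$, this implies $b_e|\mu_e(s)-\nu_e|\le c\eta n$. Together with (12), it follows that
$$|q_e(s_1)-b_e\mu_e(s_2)|\le c\eta n\qquad\text{for almost all }s_2\in J\text{ and all }s_1\in J.$$
Taking $s_1=s_2$ proves the bound for $a_e$.

For $\omega_e(\theta)$, take $s_1=\theta+\tau_e$. If $\omega_e(\theta)=0$, then $q_e(s_1)=0$ and so $b_e\le c\eta n$. Otherwise, average over $s_2\in[s_1,T_e(\theta)]$. By (3), $q_e(s_1)$ equals $\omega_e(\theta)$ times the mean of $\mu_e$ on this interval. That mean is at least $m$, which proves the bound. ∎

We now estimate $\int_{J'}\langle b,f^-\rangle$ in two ways, where $J'=[t+c_0n,\bar t-2c_0n]$.

If $a_e>0$, then $q_e>0$ and hence $f_e^-=\mu_e$. Thus (P0) gives $\langle a,f^-\rangle=\Phi(a)$ almost everywhere. By Claim 2,
$$\int_{J'}\langle b,f^-\rangle\ge(1-3c_0\eta)\,|J|\,\Phi(b)-c\eta n|J|.\tag{13}$$

For the upper bound, note that $F_{P,j}\le H_P$ and $F_{P,j}(t+c_0n)\ge H_P(t)$. The increase of $F_{P,j}$ over $J'$ is therefore at most
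$$x_P:=H_P(\bar t-2c_0n)-H_P(t).$$
A walk $Q\in\mathcal P$ started at $\theta\in[t,\bar t-2c_0n]$ enters all its edges during $[t,\bar t-c_0n]$. Claim 2 and $\eta n\ge1$ give
$$|T_Q(\theta)-\theta-b(Q)|\le c\eta n.$$
By (EQ), every $P\in\mathcal P_i$ with $x_P>0$ thus satisfies $b(P)\le\min_{Q\in\mathcal P_i}b(Q)+c\eta n$. Using (1) and $\sum_Px_P\le\bar u|J|$, we conclude that
$$\int_{J'}\langle b,f^-\rangle\le\sum_Px_P\,b(P)\le\lambda(\mathbf U(J))\,\Phi(b)+c\eta n|J|.\tag{14}$$
Combine (13) with (14) and divide by $\Phi(b)\ge m|b|\ge n/c$. ∎

We can now prove the two main theorems.

*Proof of Theorem 5.1.* For the batch rule we may take $\bar u=1+|E|M$, so all constants depend only on the network. Let $\hat t$ be the first time with $U(\hat t)=|d|$. We always have $N\le W$. On $[W,\hat t]$ we have $N=W$ and, almost everywhere, $u=z$.

Lemma 5.3(b) gives $Z(t+cW)\ge U(t)$. For $t\in[W,\hat t]$ the right side equals $Z(t)+W$. Hence $\hat t\le c(W+|d|)$, and the batch is delivered by time $\hat t+cW$. This proves the theorem if $\hat t\le W$. It also does so if $W\le2\kappa$, since $|d|$ is then bounded by a constant.

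In the remaining case, (11) gives $\Delta([0,\hat t])\le cW$. Divide $[W,\hat t]$ into intervals of length $W^2$ and one shorter remainder. At most $cW^5$ of these intervals have fluctuation above $W^{-4}$, and their total length is at most $cW^7$.

Each of the other full intervals satisfies the hypotheses of Lemma 5.6 with $n=W$ and $\eta=1/W$. The corresponding vectors $\mathbf U(J)$ are multiples of $d$ whose sum is at most $d$. The total length of these intervals is therefore at most
$$\frac{\lambda(d)}{1-\kappa/W}\le\lambda(d)+\frac{2\kappa\lambda(d)}{W}\le\lambda(d)+cW^7.$$
Altogether, the batch is delivered by time $\lambda(d)+cW^7$. ∎

*Proof of Theorem 5.2.* Each round starts with an empty network. Almost every particle admitted in round $k$ arrives by time $t_{k+1}$. For any walk $Q$, the value $\min\{T_Q(\theta),t_{k+1}\}$ depends only on the flow up to $t_{k+1}$. Later rounds therefore do not affect (EQ) in round $k$, and they do not affect (P0) either.

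Thus the P0-equilibria of the round policy are exactly the concatenations of P0-equilibria of its batches. They exist by Theorem 4.1, since every round is finite by Theorem 5.1 and lasts at least one time unit.

Let $L_k=t_{k+1}-t_k$ and $\delta=(1-\rho)/2$. The batch of round $k$ has load at most $\Lambda_k:=\rho L_{k-1}+\beta$. Theorem 5.1 and Young's inequality give
$$L_k\le\Lambda_k+c(1+\Lambda_k)^{7/8}\le(1+\delta)\Lambda_k+c\delta^{-7}\le(1-\delta)L_{k-1}+2\beta+c\delta^{-7}.$$
Since $L_0=1$, induction yields $L_k\le2\beta/\delta+c\delta^{-8}$ for all $k$. A request made during $(t_{k-1},t_k]$ is delivered within time $L_{k-1}+L_k$. ∎

### 5.3 Special Cases

For constant demand, rounds are unnecessary. Fix rates $d\ne0$ with $\rho:=\lambda(d)<1$, and put $D=|d|$.

#### 5.3.1 Constant Demand

Uncontrolled admission means $U_i(t)=d_it$. *Admission with cap $W$* means
$$U(t)=\min\{Dt,\ Z(t)+W\},\qquad U_i=\frac{d_i}{D}U.$$
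Here vehicles wait outside, in order of request, while the network holds volume $W$.

**Theorem 5.7.** *There is a constant $K$, depending only on the network and $d$, such that for every $W>K$ the following three sets coincide and are non-empty:*

(i) *the P0-equilibria with cap $W$;*

(ii) *the P0-equilibria with uncontrolled admission and $N<K$ at all times;*

(iii) *the P0-equilibria with uncontrolled admission and bounded $N$.*

*Proof.* Consider an equilibrium with cap $W$. We may take $\bar u=\max\{D,|E|M\}$, so no constant depends on $W$.

The function $\psi(v)=v\log(v/D)-v+D$ is non-negative and vanishes at $D$. Almost everywhere $u\in\{D,z\}$, and hence $\psi(u)\le\psi(z)$. Equivalently,
$$\varphi(u)-\varphi(z)\le(1+\log D)(u-z).$$
The right side integrates to $(1+\log D)N(t)$. By (11),
$$\Delta([0,t])\le c_1(1+N(t))\qquad\text{for all }t\ge0,\tag{15}$$
with a constant $c_1$.

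Fix $\eta>0$ with $1-\kappa\eta>\rho$. Put $K=\max\{1/\eta,\ c_1(1+1/\eta)\eta^{-5}\}$ and let $W>K$. The backlog $B(t)=Dt-U(t)$ is non-negative, and it is positive only if $N(t)=W$.

Suppose that Lemma 5.6 applies at time $t$, with $n=N(t)$. Since $\lambda(\mathbf U(J))=\rho|\mathbf U(J)|/D$, it gives
$$B(t+n/\eta)\le B(t)-\gamma n/\eta,\qquad\text{where }\gamma=D\Big(\frac{1-\kappa\eta}{\rho}-1\Big)>0.\tag{16}$$
In particular, $B(t)>0$ and so $N(t)=W$.

By (15) and $N\le W$, the total fluctuation is finite. Choose $s_0$ with $\Delta([s_0,\infty))\le\eta^4$. Lemma 5.6 then applies at every $t\ge s_0$ with $N(t)\ge1/\eta$. By continuity, either $N=W$ throughout $[s_0,\infty)$ or $N<1/\eta$ throughout. In the first case, iterating (16) would make $B$ negative. So the second case holds, and (15) improves to
$$\Delta([0,\infty))\le c_1(1+1/\eta)\le\eta^5K.$$

If $N(t)=K$ at some time, Lemma 5.6 would now apply and force $N(t)=W$, a contradiction. As $N(0)=0$, we get $N<K$ and $B=0$ at all times. Thus (i) is contained in (ii). Clearly (ii) is contained in both (i) and (iii). Every element of (iii) obeys the cap rule for some sufficiently large cap, so it belongs to (ii). Finally, (i) is non-empty by Theorem 4.1. ∎

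#### 5.3.2 A Common Source

Suppose that all commodities start at a node $o$ from which every node is reachable, and that $\mathcal P_i$ consists of all simple paths to the sink of $i$. Suppose also that $S=\prod_{w\in V}S_w$, where $S_w$ constrains the edges entering $w$.

**Theorem 5.8.** *In this setting, let $x$ be a static routing of $d$ with $x\le\rho\nu$ for some $\nu\in S$. In version (D), every P0-equilibrium with uncontrolled admission satisfies*
$$\sum_id_i\big(\ell_i(\theta)-\theta\big)\le\frac{\langle\tau,x\rangle}{1-\rho}\qquad\text{for all }\theta\ge0.$$

*Proof.* Let $l_v(\theta)$ be the earliest arrival time at $v$ when leaving $o$ at time $\theta$. Removing a cycle never delays a walk. Hence $l_v$ is a minimum over simple paths, and it is Lipschitz and non-decreasing.

For almost every $\theta$ with $h_P(\theta)>0$, each $T_{e_j}$ has a positive derivative at $T_{P,j-1}(\theta)$. Reaching a node of $P$ strictly earlier would therefore give a strictly earlier arrival at the sink. By (EQ), $T_{P,j}(\theta)=l_{v_j}(\theta)$, where $v_j$ is the node reached after $j$ edges.

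The argument for (8) now gives $F_{P,j}\circ l_{v_j}=H_P$. For $e=vw$, this implies
$$Y_e:=\sum_{P\ni e}H_P=F_e^+\circ l_v=F_e^-\circ l_w.\tag{17}$$
Since $l_w\le T_e(l_v)$, equation (17) and the definition of $T_e$ yield $T_e(l_v)=\max\{l_w,l_v+\tau_e\}$. Thus
$$b_e:=\omega_e\circ l_v=(l_w-l_v-\tau_e)_+.$$
Write $\Phi=\sum_w\Phi_w$ according to the product structure of $S$.

**Claim 3.** *For each node $w$, almost everywhere*
$$(\Phi_w\circ b)'\le\sum_{e=vw}Y_e'\log T_e'(l_v).$$

*Proof of the claim.* Where $l_w'=0$, we have $Y_e'=0$ and $b_e'\le0$ for all edges entering $w$. The claim then holds because $\Phi_w$ is monotone and Lipschitz.

Consider the set where $l_w'>0$. Almost everywhere on it, (P0) holds at time $l_w$, and $l_w$ is not among the countably many values that some $T_e$ takes more than once. If $b_e>0$, then $T_e(l_v)=l_w$, so $\sigma_e(l_w)=l_v$ and $a_e(l_w)=b_e$. If $b_e=0$, then $l_w-\tau_e\le l_v$, so (17) gives $q_e(l_w)=0$ and again $a_e(l_w)=b_e$. By (P0) and Lemma A.2,
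$$(\Phi_w\circ b)'=\sum_{e=vw}\mu_e(l_w)\,b_e'.$$
On the other hand, Lemma 5.3(a) and $\varphi(s)\ge s-1$ give
$$Y_e'\log T_e'(l_v)=\mu_e(T_e(l_v))\,\varphi(T_e'(l_v))\,l_v'\ge\mu_e(T_e(l_v))\,b_e'=\mu_e(l_w)\,b_e'.$$
The last equality holds because $T_e(l_v)=l_w$ where $b_e>0$, and $b_e'=0$ almost everywhere else. ∎

Sum Claim 3 over $w$ and apply (7). This gives
$$(\Phi\circ b)'\le\sum_id_i\log\ell_i'\le\sum_id_i(\ell_i'-1).$$
Since $Y_e(0)=0$, we have $b(0)=0$. Hence $\Phi(b(\theta))\le\Theta(\theta):=\sum_id_i(\ell_i(\theta)-\theta)$.

Summing $l_w-l_v\le\tau_e+b_e$ along any $P\in\mathcal P_i$ gives $\ell_i(\theta)-\theta\le\tau(P)+b(\theta)(P)$. We weight these inequalities by the path volumes of $x$ and obtain
$$\Theta\le\langle\tau,x\rangle+\langle b,x\rangle\le\langle\tau,x\rangle+\rho\,\Phi(b)\le\langle\tau,x\rangle+\rho\,\Theta.$$
Rearranging proves the theorem. ∎

## 6 Conclusions

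In point-queue networks, selfish dynamic route choice need not cost any throughput. Local P0 signals and a counting rule at the entrance serve every demand with bounded bursts and load below one, in every equilibrium. For constant demand, P0 alone always admits a bounded equilibrium.

Our entrance rules use network-wide vehicle counts. Outside the setting of Theorem 5.8, we do not claim that all equilibria remain bounded without them. We also leave open whether a purely local entrance rule suffices, and what the best exponent in Theorem 5.1 is.

## A Technical Lemmas

The first lemma collects standard facts of real analysis; see [15] for (a)–(c).

**Lemma A.1.** *Let $g:\mathbb R\to\mathbb R$ be Lipschitz and non-decreasing. Interpret a product with $g'$ as zero wherever $g'=0$.*

(a) *On the preimage under $g$ of a null set, $g'=0$ almost everywhere.*

(b) *If $F$ is Lipschitz, then $(F\circ g)'=(F'\circ g)\,g'$ almost everywhere.*

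(c) *If $\chi$ is locally integrable, then $\int_{g(s)}^{g(t)}\chi=\int_s^t(\chi\circ g)\,g'$.*

(d) *Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree.*

**Lemma A.2.** *Let $\Psi(b)=\max_{\nu\in X}\langle b,\nu\rangle$ for a compact set $X\subseteq\mathbb R^n$. Suppose that a curve $b(\cdot)$ and the function $\Psi\circ b$ are differentiable at $s$, and that $\nu$ attains the maximum for $b(s)$. Then $(\Psi\circ b)'(s)=\langle b'(s),\nu\rangle$.*

*Proof.* The function $t\mapsto\Psi(b(t))-\langle b(t),\nu\rangle$ is non-negative and vanishes at $s$. Its derivative at $s$ is therefore zero. ∎
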